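\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\md}{{\underline d}}
\newcommand{\mn}{{\underline n}}
\newcommand{\mf}{{\underline f}}
\newcommand{\mdeg}{\underline{\deg}\,}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Martens' theorem for nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nodal curve and every multidegree we compute the largest amount by which the dimension of a Brill--Noether locus exceeds Martens' bound. The answer depends only on the dual graph and the multidegree. For stable multidegrees of degree $g-1$ we express it through totally cyclic orientations, treat the case of equality, and prove the optimal bound valid for all stable curves.
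\end{abstract}

\maketitle

\section{Introduction and Preliminaries}
\subsection{Introduction}

The classical theorems on special divisors rarely survive unchanged when a curve becomes reducible, because a non-zero section may then vanish on a whole component. This paper is about one of them, the theorem of Martens \cite{Ma}. It states that for a smooth curve $C$ of genus $g$, and for $0<2r\leq d\leq g-1$,
\begin{equation}\label{martens}
\dim W^r_d(C)\leq d-2r,
\end{equation}
with equality exactly when $C$ is hyperelliptic.

In \cite{C2} Caporaso proved the theorems of Riemann, Clifford and Martens for binary curves. She observed that none of them was known for all stable curves, and asked how they generalize. Riemann's theorem was extended in \cite{C3}. Clifford's theorem was studied in \cite{C3} and \cite{FT}, and a sharp form for uniform multidegrees was found by Christ \cite{Ch2}.

Less is known about Martens' theorem. By \cite{C1}, the dimension of $W^1_{g-1}$ characterizes hyperelliptic curves among irreducible stable curves, but not among reducible ones. For $r=0$, the effective locus in degree $g-1$ is described in \cite{Be}, \cite{C1} and \cite{CE}. For semistable multidegrees of smaller degree, it is shown in \cite{Ch1} that this locus has codimension at least $2$ and may be larger than expected. We refer to \cite{Po} for a recent Tannakian approach to Brill--Noether varieties of nodal curves.

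Here we treat all nodal curves and all multidegrees. Let $X$ be a nodal curve with dual graph $G$, and let $W^r_\md(X)$ be the locus of line bundles of multidegree $\md$ having at least $r+1$ independent sections. In Definition~\ref{mdef} we attach to $(G,\md)$ two numbers, $m(G,\md)$ and $c(G,\md)$. They are an explicit maximum and an explicit minimum over the finitely many ways of cutting $G$ into pieces. Our main result, Theorem~\ref{main}, gives the following.

\begin{thm}\label{intro1}
Let $X$ be a connected nodal curve of genus $g$, and let $\md$ be any multidegree, of total degree $d$. Set $r_0=\max\{0,d-g+1\}$. Then
$$
\max_{r\geq r_0}\ \bigl(\dim W^r_\md(X)-(d-2r)\bigr)=m(G,\md)-1,
$$
and $W^{r_0}_\md(X)$ has codimension $c(G,\md)$.
\end{thm}

Thus \eqref{martens} holds for all $r\geq r_0$ if and only if $m(G,\md)\leq 1$. The individual dimensions vary with $X$, yet the validity of Martens' inequality does not. The second formula gives the exact dimension of the special loci estimated in \cite{Ch1}.

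We then consider stable multidegrees of degree $g-1$, those occurring in the canonical compactified Jacobian. They come from totally cyclic orientations $O$ of $G$, and the maximum above is controlled by a simpler number, $\delta(O)$; see Definition~\ref{deltadef}.

\begin{thm}\label{intro2}
Let $X$ be a connected nodal curve of genus $g\geq 3$, and let $\md$ be the multidegree of a totally cyclic orientation $O$ of its dual graph.
\begin{enumerate}[(a)]
\item If $\delta(O)\geq 2$, then $\dim W^r_\md(X)>g-1-2r$ for some $r$.
\item If $\delta(O)=1$, then $\dim W^r_\md(X)\leq g-1-2r$ for all $r\geq 0$, with equality for some $r\geq 1$.
\item If $\delta(O)\leq 0$, the same inequality holds, and equality for some $r\geq 1$ implies that $X$ has a morphism of degree $2$ to $\PP^1$.
\item In all cases $\dim W^r_\md(X)\leq g-2-r$ for every $r\geq 1$.
\end{enumerate}
\end{thm}

The bound in (d) is attained, for every $r$, on stable curves of arbitrarily high edge-connectivity. Theorem~\ref{sharp} lists all the cases in which it is attained; for $r=1$, this determines when $\dim W^1_\md(X)=g-3$. Case (c) applies to all curves with at most four components, and case (a) first occurs with six. Our analysis of equality uses a stability hypothesis on $\md$, whereas Theorem~\ref{intro1} needs none.

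The proofs rest on one construction. Given a line bundle, we normalize the nodes where all its sections vanish, and then those where all sections of the resulting residual bundle vanish. On each piece so obtained, the classical argument goes through, once Hopf's lemma is replaced by a linear form of Kneser's addition theorem. Every failure of \eqref{martens} thus comes from the way the pieces fit together.

The rest of this section fixes the notation. Section~\ref{seccut} contains the combinatorics of cuttings. In Section~\ref{secgeo} we pass to curves and prove the theorems.

\subsection{Graphs}
We denote by $G$ a finite graph, with loops and multiple edges allowed. It has vertex set $V$, edge set $E$, and a weight $w(v)\geq 0$ at each vertex. We write $\deg_Gv$ for the number of half-edges at $v$. The genus of $G$ is its first Betti number plus the sum of its weights. For $Z\subset V$, we write $g(Z)$ for the genus of the subgraph induced by $Z$.

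A \emph{multidegree} is an element $\md\in\Z^V$. We set $|\md_Z|=\sum_{v\in Z}\md_v$ and $|\md|=|\md_V|$, and
$$
\chi(G,\md):=\sum_{v\in V}\bigl(\md_v+1-w(v)\bigr)-|E|.
$$
The \emph{residual} of $\md$ is given by $\md^*_v=2w(v)-2+\deg_Gv-\md_v$. As in \cite{Ch2}, we say that $\md$ is \emph{uniform} if $\md\geq 0$ and $\md^*\geq 0$.

For an integer $x$ we write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. An empty maximum is $-\infty$ and an empty minimum is $+\infty$. Accordingly, the empty set has dimension $-\infty$.

\subsection{Orientations}
An orientation $O$ of $G$ defines a multidegree
$$
\md^O_v:=w(v)-1+\#\{\text{edges with target } v\},
$$
and $\chi(G,\md^O)=0$. We call $O$ \emph{totally cyclic} if every edge lies on a directed cycle. If $G$ is connected of genus $g$, a multidegree of degree $g-1$ is \emph{stable} if
\begin{equation}\label{stab}
|\md_Z|\geq g(Z)\quad\text{for every connected } Z \text{ with } \emptyset\neq Z\subsetneq V.
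\end{equation}
The following is \cite[Prop.~3.6]{Al}; see also \cite{Be} and \cite{CC}.

\begin{fact}\label{orient}
On a connected graph of genus $g$, the stable multidegrees of degree $g-1$ are the $\md^O$ with $O$ totally cyclic.
\end{fact}

If $g\geq 1$, such a multidegree is uniform. Indeed, either $G$ is a single vertex with no edges, or every vertex is both a source and a target of some edge.

\section{Cutting a graph}\label{seccut}
In this section we define the invariants appearing in the main theorems. No geometry is involved.

\subsection{Marked cuttings}
Fix $G$ and $\md$, and write $\chi=\chi(G,\md)$. A \emph{cutting} is an ordered pair $(A,B)$ of disjoint subsets of $E$. It is \emph{trivial} if $A=B=\emptyset$. Its \emph{pieces} are the connected components of $G-(A\cup B)$. Set
$$
\md^A_v:=\md_v-\#\{\text{half-edges at $v$ belonging to edges of } A\}.
$$
We endow each piece $H$ with the restriction of $\md^A$, and we write $\chi_H=\chi(H,\md^A)$. Then
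\begin{equation}\label{sumchi}
\sum_H\chi_H=\chi-|A|+|B|.
\end{equation}
We call $H$ \emph{uniform} if $\md^A$ is uniform on the graph $H$.

\begin{defi}\label{mdef}
A \emph{marked cutting} is a triple $\tau=(A,B,T)$, where $(A,B)$ is a cutting and $T$ is a set of uniform pieces. We set
$$
a(\tau):=|T|+\sum_H\chi_H^+-|B|,\qquad b(\tau):=|T|+\sum_H\chi_H^--|A|,
$$
$$
c(\tau):=\sum_{H\in T}\bigl(1+|\chi_H|\bigr),\qquad
\val(\tau):=|T|+\sum_{H\notin T}|\chi_H|-|A|-|B|.
$$
We say that $\tau$ is \emph{special} if $a(\tau)\geq 1$ and $b(\tau)\geq 1$. Finally,
$$
m(G,\md):=\max_{\tau\text{ special}}\val(\tau),\qquad
c(G,\md):=\min_{\tau\text{ special}}c(\tau).
$$
\end{defi}

From the definition and \eqref{sumchi} we get
\begin{equation}\label{abc}
\val(\tau)=a(\tau)+b(\tau)-c(\tau),\qquad a(\tau)-b(\tau)=\chi.
\end{equation}
The numbers $a$, $b$ and $c$ will play the roles of $h^0$, $h^1$ and codimension.

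\begin{remark}\label{dual}
On every piece, $(\md^*)^B$ is the residual of $\md^A$. Hence $(B,A,T)$ is a marked cutting for $\md^*$, with the same $c$ and $\val$, and with $a$ and $b$ exchanged.
\end{remark}

\subsection{Cuttings of totally cyclic orientations}
In this subsection $G$ is connected of genus $g\geq 1$, and $\md=\md^O$ with $O$ totally cyclic. For a piece $H$ of a cutting $(A,B)$ set
$$
i_H:=\#\{e\in B\text{ with target in }H\},\qquad
o_H:=\#\{e\in A\text{ with source in }H\}.
$$
An edge with target in $H$ belongs to $H$, to $A$ or to $B$. Counting these edges gives $\chi_H=i_H-o_H$.

\begin{defi}\label{deltadef}
A piece is \emph{balanced} if it is uniform and $i_H=o_H$. We denote by $t=t(A,B)$ the number of balanced pieces, and we set
$$
\kappa=\kappa(A,B):=\sum_H\min\{i_H,o_H\},\qquad
\delta(O):=\max_{(A,B)\neq(\emptyset,\emptyset)}(t-2\kappa).
$$
\end{defi}

Since $\sum i_H=|B|$ and $\sum o_H=|A|$, we have
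\begin{equation}\label{kappa}
\sum_H\chi_H^+=|B|-\kappa,\qquad \sum_H\chi_H^-=|A|-\kappa.
\end{equation}
Therefore every marked cutting $\tau=(A,B,T)$ satisfies
\begin{equation}\label{valO}
a(\tau)=b(\tau)=|T|-\kappa,\qquad
\val(\tau)=\sum_{H\in T}\bigl(1-|\chi_H|\bigr)-2\kappa\leq t-2\kappa.
\end{equation}

\begin{lemma}\label{comb}
\begin{enumerate}[(a)]
\item $m(G,\md^O)=\max\{1,\delta(O)\}$.
\item A non-trivial cutting with $t\geq 1$ has $\kappa\geq 1$.
\item If $\delta(O)\geq 1$, then $|V|\geq\delta(O)+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The trivial cutting has $t=1$ and $\kappa=0$, so \eqref{valO} gives one inequality. Conversely, if a cutting has $t-2\kappa\geq 1$, mark all its balanced pieces. The resulting marked cutting is special, of value $t-2\kappa$.

For the other two parts, contract each piece of a non-trivial cutting to a vertex. We get a connected graph $\overline G$, with edge set $A\cup B\neq\emptyset$ and a totally cyclic orientation. Call a piece \emph{clean} if $i_H=o_H=0$. Every edge of $\overline G$ leaving a clean piece is in $B$, and every edge entering it is in $A$. At least $t-\kappa$ pieces are clean.

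(b) If $\kappa=0$, there is a clean piece. A directed cycle of $\overline G$ based at it begins with an edge of $B$ and ends with an edge of $A$. Hence, somewhere along the cycle, an edge of $B$ is followed by an edge of $A$. The piece between them has $i_H\geq 1$ and $o_H\geq 1$, a contradiction.

(c) Take a non-trivial cutting with $t-2\kappa=\delta(O)$. By (b) we have $t\geq\delta(O)+2$, so it is enough to find two pieces which are not balanced. If there were at most one, we would have $\kappa=\min\{|A|,|B|\}$. Every clean piece is the source of an edge of $B$ and the target of an edge of $A$. Hence $\kappa\geq t-\kappa$, contradicting $\delta(O)\geq 1$.
\end{proof}

\begin{example}\label{ex}
Fix $s\geq 3$ and $\ell\geq 1$. Let $G_{s,\ell}$ have two vertices $x,y$ of weight $0$, and $s$ vertices $z_1,\dots,z_s$ of weight $1$. For each $j$ take $\ell$ edges directed from $x$ to $z_j$, and $\ell$ edges directed from $z_j$ to $y$. Add one edge directed from $y$ to $x$. This graph is stable, $2\ell$-edge-connected, and of genus $2\ell s$. The orientation $O$ is totally cyclic, with
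$$
\md^O_x=0,\qquad \md^O_{z_j}=\ell,\qquad \md^O_y=\ell s-1.
$$
Let $A$ be the set of edges with source $x$, and let $B=E\smallsetminus A$. The pieces are the vertices, and the balanced ones are the $z_j$. Only $x$ contributes to $\kappa$. So $t=s$ and $\kappa=1$. By Lemma~\ref{comb}(c) we conclude that $\delta(O)=s-2$.
\end{example}

\section{Special line bundles on nodal curves}\label{secgeo}
We now come to curves. The ground field $k$ is algebraically closed, of any characteristic.

\subsection{Families of line bundles}
Let $X$ be a projective nodal curve, not necessarily connected, with dual graph $G$. Thus vertices are components, weighted by their geometric genus, and edges are nodes. The genus $g$ of $G$ equals $h^1(\cO_X)$, and a line bundle of multidegree $\md$ has Euler characteristic $\chi(G,\md)$. The \emph{residual} of $L$ is $L^*:=\omega_X\otimes L^{-1}$, so that $h^0(L^*)=h^1(L)$.

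For $S\subset E$, let $\nu:X_S\to X$ be the normalization at $S$; the dual graph of $X_S$ is $G-S$. The \emph{degree} of a morphism $\phi:X\to\PP^1$ is that of $\phi^*\cO(1)$; such a morphism may contract components.

The variety $\Pic^\md(X)$ is a torsor under a semiabelian variety of dimension $g$. The pull-back $\Pic^\md(X)\to\Pic^\md(X_S)$ is smooth and surjective, and its fibers are tori.

By a \emph{family} we mean a non-empty, irreducible, closed subset $W\subset\Pic^\md(X)$. We write $h^i(W)$ for the value of $h^i$ at its general member, and we set
$$
\eps(W):=h^0(W)+h^1(W)-\codim W.
$$
A line bundle, or a family, is \emph{special} if its $h^0$ and $h^1$ are both positive. If $X$ is connected and $h^0(W)=r+1$, Riemann--Roch gives
\begin{equation}\label{eps}
\eps(W)-1=\dim W-(|\md|-2r).
\end{equation}

We shall use two standard facts. They are proved in \cite[Ch.~IV, \S\S3--4]{ACGH} for smooth curves, and the same proofs apply to line bundles on nodal curves; see also \cite[Prop.~3.4]{Ch1}.

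\begin{fact}\label{std}
Write $\chi=\chi(G,\md)$.
\begin{enumerate}[(a)]
\item For $a\geq\chi^+$, every irreducible component of $\{L\in\Pic^\md(X):h^0(L)\geq a\}$ has codimension at most $a(a-\chi)$.
\item Let $L$ be a general member of a family $W$, and let
$$\mu_L:H^0(L)\otimes H^0(L^*)\longrightarrow H^0(\omega_X)$$
be the multiplication map. The tangent space to $W$ at $L$ annihilates the image of $\mu_L$. Hence $\codim W\geq\rk\mu_L$.
\end{enumerate}
\end{fact}

\subsection{Primitive line bundles}
In this subsection $X$ is connected.

\begin{defi}
A line bundle $L$ on $X$ is \emph{primitive} if it is special, and no node of $X$ is a base point of $L$ or of $L^*$. A family is primitive if its general member is.
\end{defi}

If $X$ has a node, then all its components contain one. Hence, if $L$ is primitive, a general section of $L$ or of $L^*$ vanishes at no node and on no component. In particular the multidegree of $L$ is uniform.

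The next lemma is a case of the linear Kneser theorem. We include the proof, which is the exchange argument used in \cite{HLX}, \cite{MZ} and \cite{BL}.

\begin{lemma}\label{kneser}
Let $\mathcal R$ be the ring of rational functions on $X$ which are regular at the nodes. Let $P,Q\subset\mathcal R$ be finite-dimensional subspaces containing $1$, and let $PQ$ be the span of their products. Then
$$\dim PQ\geq\dim P+\dim Q-1.$$
\end{lemma}

\begin{proof}
We use induction on $\dim Q$, the case $\dim Q=1$ being clear. Let $\dim Q\geq 2$.

Suppose $PQ\subset P$. Then all powers of any $q\in Q$ lie in $P$, so $q$ is constant on each component of $X$. As $q$ is regular at the nodes and $X$ is connected, $q\in k$. This contradicts $\dim Q\geq 2$.

The non-zero-divisors of $P$ form a non-empty open subset, so they span $P$. Hence there is a non-zero-divisor $f\in P$ with $fQ\not\subset P$. Set
$$
P':=P+fQ,\qquad Q':=\{q\in Q: fq\in P\}.
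$$
Then $1\in Q'\subsetneq Q$. Since $fQ'=P\cap fQ$, we have $\dim P'+\dim Q'=\dim P+\dim Q$. Moreover $P'Q'\subset PQ'+(fQ')Q\subset PQ$. We conclude by applying the induction hypothesis to $P'$ and $Q'$.
\end{proof}

\begin{prop}\label{prim}
Every primitive family $W$ satisfies $\eps(W)\leq 1$.
\end{prop}

\begin{proof}
Let $L\in W$ be general, and let $u$ and $u'$ be general sections of $L$ and $L^*$. Apply Lemma~\ref{kneser} to $P=H^0(L)/u$ and $Q=H^0(L^*)/u'$. We obtain $\rk\mu_L\geq h^0(L)+h^1(L)-1$. Now use Fact~\ref{std}(b).
\end{proof}

For a family $W$ and a component $C\subset X$, let $W(\pm C)$ be the closure of the set of all $L(\pm p)$, where $L\in W$ and $p\in C$ is a smooth point of $X$. This is again a family.

\begin{lemma}\label{move}
Let $W$ be a primitive family.
\begin{enumerate}[(a)]
\item If $h^0(W)\geq 2$, there is a component $C$ such that $W'=W(-C)$ is primitive, and
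$$\dim W'=\dim W+1,\quad h^0(W')=h^0(W)-1,\quad h^1(W')=h^1(W).$$
\item If $h^1(W)\geq 2$, the same holds for some $W'=W(+C)$, with $h^0$ and $h^1$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality it suffices to prove (a). For general $L\in W$, the map defined by $|L|$ is regular at the nodes and is not constant. As $X$ is connected, it is non-constant on some component $C$, which we may take independent of $L$.

A general $q\in C$ is not a base point of $L$, and its image differs from the images of the nodes. So $h^0(L(-q))=h^0(L)-1$, and no node is a base point of $L(-q)$. By Riemann--Roch, $L^*(q)$ and $L^*$ have the same sections. This proves everything except the claim on the dimension.

Suppose $\dim W(-C)=\dim W$. Then the translates $W(-q)$ all coincide with $W(-C)$. Hence $L(p-q)\in W$ for all $p,q\in C$ smooth on $X$. A general $p\in C$ is not a base point of $L^*$, so $h^0(L(p))=h^0(L)$. For general $q$ we then have $h^0(L(p-q))=h^0(W)-1$, contradicting semicontinuity.
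\end{proof}

\subsection{The cutting of a line bundle}
Let $X$ be arbitrary again, and let $(A,B)$ be a cutting of $G$. For $L\in\Pic^\md(X)$ consider the line bundle
$$
L^{A,B}:=\nu^*L\bigl(-\nu^{-1}(A)\bigr)\quad\text{on } X_{A\cup B}.
$$
Its multidegree is $\md^A$. A piece $H$ corresponds to a connected component $Y_H$ of $X_{A\cup B}$. We denote by $L_H$ the restriction of $L^{A,B}$ to $Y_H$, so that $\chi(L_H)=\chi_H$. The map
$$
\pi:\Pic^\md(X)\longrightarrow\prod_H\Pic^{\md^A}(Y_H);\qquad L\mapsto (L_H)_H
$$
is smooth and surjective, with irreducible fibers.

\begin{lemma}\label{cut}
\begin{enumerate}[(a)]
\item For every cutting and every $L$,
$$
h^0(L)\geq\sum_Hh^0(L_H)-|B|,\qquad h^1(L)\geq\sum_Hh^1(L_H)-|A|.
$$
\item Given $L$, let $A$ be the set of nodes which are base points of $L$. Let $B$ be the set of nodes of $X_A$ which are base points of the residual of $L^{A,\emptyset}$. For this cutting both inequalities are equalities, and every $L_H$ is either primitive or non-special.
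\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sumchi}, the two sides differ by the same amount in the two inequalities, so we consider only the first. Write $L'=L^{A,\emptyset}$.

The sections of $L'$ are the sections of $L$ vanishing on $A$. They form a subspace of $H^0(L^{A,B})$ defined by $|B|$ gluing conditions. This proves (a).

In (b) we have $h^0(L')=h^0(L)$. The sections of the residual of $L^{A,B}$ are the sections of $(L')^*$ vanishing on $B$, so $h^1(L^{A,B})=h^1(L')$. Since $\chi(L^{A,B})=\chi(L')+|B|$, we get $h^0(L^{A,B})=h^0(L)+|B|$.

Finally, a node outside $A\cup B$ is not a base point of $L'$ or of $(L')^*$. Hence it is not a base point of $L^{A,B}$ or of its residual. So every special $L_H$ is primitive.
\end{proof}

Let $W$ be a family. By semicontinuity, the cutting in (b) and the numbers $h^i(L_H)$ are constant on a dense open subset of $W$. Let $W_H$ be the closure of the image of $W$ in $\Pic(Y_H)$, and let $T$ be the set of pieces for which $W_H$ is primitive. These pieces are uniform, so
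$$\tau_W:=(A,B,T)$$
is a marked cutting. Set $e_H:=\min\{h^0(W_H),h^1(W_H)\}$. Then $e_H\geq 1$ for $H\in T$, and $e_H=0$ otherwise.

\begin{prop}\label{dec}
With the above notation,
$$
h^0(W)=a(\tau_W)+\sum_{H\in T}(e_H-1),\qquad h^1(W)=b(\tau_W)+\sum_{H\in T}(e_H-1),
$$
$$
\codim W\geq\sum_H\codim W_H\geq c(\tau_W)+2\sum_{H\in T}(e_H-1).
$$
In particular $\eps(W)\leq\val(\tau_W)$.
\end{prop}

\begin{proof}
We have $h^0(W_H)=\chi_H^++e_H$ and $h^1(W_H)=\chi_H^-+e_H$. So the two identities follow from Lemma~\ref{cut}(b). Next, $W\subset\pi^{-1}(\prod W_H)$, and for $H\in T$ Proposition~\ref{prim} gives $\codim W_H\geq|\chi_H|+2e_H-1$. The last claim follows from \eqref{abc}.
\end{proof}

\subsection{The dimension formulas}

\begin{thm}\label{main}
Let $X$ be a nodal curve with dual graph $G$, and let $\md$ be a multidegree. As $W$ ranges over the special families in $\Pic^\md(X)$,
$$
\max\eps(W)=m(G,\md),\qquad \min\codim W=c(G,\md).
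$$
\end{thm}

The theorem is the combination of the next two propositions.

\begin{prop}\label{lower}
For every marked cutting $\tau$ there is a family $W$ with
$$h^0(W)\geq a(\tau),\qquad h^1(W)\geq b(\tau),\qquad \codim W\leq c(\tau).$$
In particular $\eps(W)\geq\val(\tau)$, and $W$ is special if $\tau$ is.
\end{prop}

\begin{proof}
Let $H\in T$. As $H$ is uniform, $\Pic^{\md^A}(Y_H)$ contains line bundles of the form $\cO(D)$ and $\omega_{Y_H}(-D')$, with $D$ and $D'$ effective divisors supported at smooth points. The first is special if $\chi_H\leq 0$, and the second is special if $\chi_H\geq 0$. By Fact~\ref{std}(a), there is a family $W_H$ with $h^0(W_H)\geq\chi_H^++1$ and $\codim W_H\leq 1+|\chi_H|$.

For $H\notin T$ take $W_H=\Pic^{\md^A}(Y_H)$. By Lemma~\ref{cut}(a), the family $W=\pi^{-1}(\prod W_H)$ has the required properties.
\end{proof}

Proposition~\ref{dec} does not yet give the converse, because $\tau_W$ need not be special when $W$ is. We get around this by enlarging $W$.

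\begin{prop}\label{upper}
For every special family $W$ there is a special marked cutting $\tau$ with $c(\tau)\leq\codim W$ and $\val(\tau)\geq\eps(W)$.
\end{prop}

\begin{proof}
By Serre duality and Remark~\ref{dual} we may assume $\chi\leq 0$. A family is then special as soon as its $h^0$ is positive. We use induction on $\codim W$.

If $e_H=1$ for every $H\in T$, Proposition~\ref{dec} shows that $\tau_W$ is as required. So suppose that $e_K\geq 2$ for some piece $K$. It is enough to find a special family $W'$ with $\codim W'<\codim W$ and $\eps(W')\geq\eps(W)$.

\smallskip
\noindent\textbf{Case 1:} $h^0(W)\geq 2$.
Apply parts (a) and (b) of Lemma~\ref{move} to $W_K$, one after the other. The result has the right dimension, but the two components used may differ, and then the multidegree changes. To preserve it we argue on the whole of $\Pic^{\md^A}(Y_K)$, as follows.

Write $\alpha=h^0(W_K)$ and $\beta=h^1(W_K)$, so that $\alpha,\beta\geq 2$. Let $M\in W_K$ be general. On a neighbourhood of $M$, the cohomology of a Poincar\'e bundle is computed by a $\beta\times\alpha$ matrix $\Phi$ of regular functions vanishing at $M$.

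We first make a reduction. Let $C$ be a component of $Y_K$ on which $|M|$ is not constant, and let $W_K^-=W_K(-C)$. By Lemma~\ref{move}(a) and its proof, $W^-_K$ is primitive, of dimension $\dim W_K+1$, with $h^0(W_K^-)=\alpha-1$. Now set
$$W_K':=W_K^-(+C)\subset\Pic^{\md^A}(Y_K),$$
using the same component $C$. We claim that $\dim W'_K=\dim W^-_K+1$. If not, then $N(p-q)\in W_K^-$ for all $N\in W^-_K$ and all $p,q\in C$ smooth on $Y_K$. For general $N$, neither the sections of $N$ nor those of $N^*$ all vanish on $C$. Hence $h^0(N(p-q))=h^0(N)-1$ for general $p$ and $q$, contradicting semicontinuity.

Thus $\dim W'_K=\dim W_K+2$ and $h^0(W'_K)\geq\alpha-1$; near $M$, this says that $\Phi$ has rank at most $1$ along $W'_K$. Let
$$W':=\pi^{-1}\Bigl(W_K'\times\prod_{H\neq K}W_H\Bigr).$$
Then $\codim W'\leq\codim W-2$. By Lemma~\ref{cut} we have $h^0(W')\geq h^0(W)-1\geq 1$. So $W'$ is special and $\eps(W')\geq\eps(W)$.

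\smallskip
\noindent\textbf{Case 2:} $h^0(W)=1$.
For general $L\in W$, the section of $L^{A,\emptyset}$ is supported on a single connected component $Y$ of $X_A$, which we may take independent of $L$. It vanishes at no node of $Y$. Hence the restriction of $L^{A,\emptyset}$ to $Y$ is $\cO_Y(D)$, with $D$ effective and supported at smooth points. The other connected components of $X_A$ have no sections and no nodes, so $Y_K$ lies over $Y$.

Let $W'\subset\Pic^\md(X)$ be the closure of the set of all $L$ for which the restriction of $L^{A,\emptyset}$ to $Y$ has this form. This is a special family containing $W$. If $W'\neq W$ we are done.

Suppose $W'=W$. Then, for general $L\in W$, we have $L_K=\cO(p_1+\dots+p_n)$, where the $p_j$ are general points of prescribed components of $Y_K$. As $L_K$ is primitive, $\omega_{Y_K}(-p_1-\dots-p_n)$ has a section which vanishes on no component. Hence so does $\omega_{Y_K}(-p_1-\dots-p_{j-1})$ for every $j$, and the general point $p_j$ is not one of its base points. By Riemann--Roch $h^0(L_K)=1$, which contradicts $e_K\geq 2$.
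\end{proof}

Theorem~\ref{main} is proved. If $X$ is connected, the special line bundles are those in $W^{r_0}_\md(X)$. Every irreducible component $W$ of $W^r_\md(X)$ has $h^0(W)\geq r+1$, and every family $W$ lies in $W^r_\md(X)$ for $r=h^0(W)-1$. So Theorem~\ref{intro1} follows from \eqref{eps}.

\subsection{The case of equality}
The next proof follows the classical one \cite[Ch.~IV, \S5]{ACGH} in passing from a pencil to its square. The new point is that stability forces the square to be primitive. For $\mf\geq 0$, the \emph{Abel map} of multidegree $\mf$ sends an effective divisor $F$ of multidegree $\mf$, supported at smooth points, to $\cO_X(F)$.

\begin{prop}\label{equal}
Let $X$ be connected, and let $\md$ satisfy $|\md|\leq g-1$ and \eqref{stab}. Let $W\subset\Pic^\md(X)$ be a primitive family with $h^0(W)\geq 2$ and $\eps(W)=1$. Then there is a morphism $\phi:X\to\PP^1$ of degree $2$.

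If $h^0(W)=2$, we can choose $\phi$ so that $\mf=\md-\mdeg\phi^*\cO(1)$ is non-negative and the Abel map of multidegree $\mf$ is generically finite.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1.} \emph{Reduction to base point free pencils.}

Apply Lemma~\ref{move}(a) $h^0(W)-2$ times. We get a primitive family $W_1$, of multidegree $\md'\leq\md$, with $h^0(W_1)=2$ and $\eps(W_1)=1$. By \eqref{eps}, $\dim W_1=|\md'|-2$.

For a multidegree $\mn$, let $\Sigma_\mn$ be the constructible set of primitive, globally generated $M\in\Pic^\mn(X)$ with $h^0(M)=2$. The base divisor $F$ of a general $L\in W_1$ is supported at smooth points, and $L(-F)\in\Sigma_\mn$ for some $\mn$ with $0\leq\mn\leq\md'$. There are finitely many such $\mn$, so one of them occurs for a dense set of $L$. Fix it, and write $n=|\mn|$. Then
$$\dim\Sigma_\mn\geq\dim W_1-\deg F=n-2.$$
Proposition~\ref{prim} gives the opposite inequality. So $n\geq 2$, and there is a family $W_2$ of dimension $n-2$ whose general member $M$ lies in $\Sigma_\mn$. We must show that $n=2$.

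\smallskip
\noindent\textbf{Step 2.} \emph{$M^2$ is primitive, and $h^1(M^2)\geq g-n$.}

We have $h^0(M^*)=g-n+1$. By the base point free pencil trick, the kernel of $\mu_M$ is isomorphic to $\Lambda:=H^0(\omega_X\otimes M^{-2})$. By Fact~\ref{std}(b), $\rk\mu_M\leq g-n+2$. Therefore
$$\dim\Lambda\geq 2(g-n+1)-(g-n+2)=g-n.$$
Choose a basis $u_0,u_1$ of $H^0(M)$ such that $u_0$ vanishes on no component. Then $u_0\Lambda$ has codimension at most $1$ in $H^0(M^*)$.

We claim that $u_1\Lambda\not\subset u_0\Lambda$. Let $Z$ be the union of the components on which $M$ has positive degree, and let $R$ be the union of the others. The function $u_1/u_0$ is non-constant on each component of $Z$. If multiplication by it preserved the finite-dimensional space $\Lambda$, all elements of $\Lambda$ would vanish on $Z$. As $M$ is trivial on $R$, this would give $\Lambda\subset H^0(R,\omega_R)$, and hence $g-n\leq g(R)$. On the other hand, applying \eqref{stab} to the connected components of $R$, if there are any, we get
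$$
n\leq|\md_Z|=|\md|-|\md_R|\leq g-1-g(R).
$$
This contradiction proves the claim.

It follows that $u_0\Lambda+u_1\Lambda=H^0(M^*)$. As $M$ is primitive, $\Lambda\neq 0$ and no node is a base point of $\Lambda$. Since $M^2$ is globally generated, it is primitive.

\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.}

By Step 2 and Riemann--Roch, $h^0(M^2)\geq n+1$. So $h^0(M^2)+h^1(M^2)\geq g+1$. By Proposition~\ref{prim}, the family of squares of members of $W_2$ has codimension $g$, and is therefore a point. Squaring has finite fibers on a semiabelian variety, so $\dim W_2=0$ and $n=2$. Any $M\in\Sigma_\mn$ defines a morphism of degree $2$.

Finally, suppose $h^0(W)=2$, so that $W_1=W$. The set $\Sigma_\mn$ is finite. Hence, for a single $M\in\Sigma_\mn$, a dense subset of $W$ consists of line bundles $M(F)$ with $F$ of multidegree $\mf=\md-\mn$. As $\dim W=|\mf|$, the Abel map is generically finite.
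\end{proof}

\begin{remark}\label{honest}
Let $\phi:X\to\PP^1$ have degree $2$. A maximal connected subcurve contracted by $\phi$ meets the rest of $X$ in at most two points, since these lie in one fiber. So, if $G$ is $3$-edge-connected, $\phi$ is a finite double cover, and $X$ is irreducible or binary.
\end{remark}

\begin{remark}
Let $X$ be irreducible and $d\leq g-1$, so that \eqref{stab} is vacuous. The cutting of a special family has a single piece, which is marked, so its value is $1-|A|-|B|$. Propositions~\ref{dec} and \ref{equal} then give \eqref{martens}, and show that equality for some $r\geq 1$ forces $X$ to be a double cover of $\PP^1$.
\end{remark}

\subsection{Degree $g-1$}
In this subsection $X$ is connected of genus $g\geq 3$, and $\md=\md^O$ with $O$ totally cyclic. By Fact~\ref{orient}, Proposition~\ref{equal} applies to $\md$.

\begin{proof}[Proof of Theorem~\ref{intro2}(a), (b), (c)]
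By Theorem~\ref{intro1} and Lemma~\ref{comb}(a),
$$
\max_{r\geq 0}\ \bigl(\dim W^r_\md(X)-(g-1-2r)\bigr)=\max\{0,\delta(O)-1\}.
$$
This gives (a), and the inequalities in (b) and (c).

Suppose $\delta(O)=1$. Take a non-trivial cutting with $t=2\kappa+1$; by Lemma~\ref{comb}(b) we have $\kappa\geq 1$. Mark all its balanced pieces. Then $a(\tau)=\kappa+1$ and $c(\tau)=2\kappa+1$, so Proposition~\ref{lower} gives equality for $r=\kappa$.

Suppose $\delta(O)\leq 0$, and that equality holds for some $r\geq 1$. Then there is a family $W$ with $h^0(W)\geq 2$ and $\eps(W)=1$. If its cutting were non-trivial, Proposition~\ref{dec} and \eqref{valO} would give $\eps(W)\leq\delta(O)\leq 0$. So $W$ is primitive, and we conclude by Proposition~\ref{equal}.
\end{proof}

From Lemma~\ref{comb}(c) we obtain the following.

\begin{cor}\label{few}
If $X$ has at most five components, then $\dim W^r_\md(X)\leq g-1-2r$ for all $r\geq 0$. If $X$ has at most four components and no morphism of degree $2$ to $\PP^1$, the inequality is strict for all $r\geq 1$.
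\end{cor}

The next theorem contains part (d) of Theorem~\ref{intro2}.

\begin{thm}\label{sharp}
For every $r\geq 1$ we have $\dim W^r_\md(X)\leq g-2-r$. Moreover, $W^r_\md(X)$ has a component of codimension $r+2$ if and only if one of the following holds.
\begin{enumerate}[(i)]
\item There is a cutting with $\kappa=1$ and $t\geq r+2$.
\item We have $r=1$, and there is a morphism $\phi:X\to\PP^1$ of degree $2$ such that $\md-\mdeg\phi^*\cO(1)$ is non-negative, with generically finite Abel map.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W$ be an irreducible component of $W^r_\md(X)$, and set $h=h^0(W)\geq r+1\geq 2$.

If the cutting of $W$ is trivial, then $W$ is primitive, and $\codim W\geq 2h-1\geq r+2$. Equality forces $r=1$, $h=2$ and $\eps(W)=1$. Then (ii) holds by Proposition~\ref{equal}.

Now let the cutting be non-trivial. By Proposition~\ref{dec} and \eqref{valO},
$$
h=\sum_{H\in T}e_H-\kappa,\qquad \codim W\geq\sum_{H\in T}\bigl(2e_H+|\chi_H|-1\bigr).
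$$
If $\kappa=0$, no piece is balanced, by Lemma~\ref{comb}(b). Hence $\chi_H\neq 0$ for all $H\in T$, and $\codim W\geq 2h>r+2$. If $\kappa\geq 1$, then
$$\codim W\geq\sum_{H\in T}e_H=h+\kappa\geq r+2.$$
Equality forces $\kappa=1$ and $h=r+1$, and also $e_H=1$ and $\chi_H=0$ for all $H\in T$. Then $T$ consists of $r+2$ balanced pieces, so (i) holds.

Conversely, if (i) holds, mark $r+2$ balanced pieces. Proposition~\ref{lower} gives a family of codimension at most $r+2$ in $W^r_\md(X)$. If (ii) holds, the line bundles $\phi^*\cO(1)\otimes\cO_X(F)$ fill a subset of dimension $g-3$ of $W^1_\md(X)$.
\end{proof}

\begin{example}
Let $X$ be any curve with dual graph $G_{s,\ell}$, and let $O$ be as in Example~\ref{ex}. By Theorem~\ref{sharp},
$$\dim W^r_\md(X)=g-2-r\qquad\text{for } 1\leq r\leq s-2.$$
The family for $r=s-2$ is easy to see directly. Denote by $C_v$ the component corresponding to $v$. Impose the $s$ conditions $L|_{C_{z_j}}\cong\cO(C_{z_j}\cap C_x)$, and look for sections vanishing on $C_x$. There is one section on each $C_{z_j}$, and there are $\ell s$ on $C_y$. They are subject to one condition at each of the $\ell s+1$ nodes on $C_y$. Hence $h^0(L)\geq s-1$.

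For $s=4$ and $\ell=1$ we get stable curves of genus $8$, with six components, for which $\dim W^2_\md(X)=4$; Martens' bound would be $3$. For $s=3$ and $\ell\geq 2$ we get curves with five components and $\dim W^1_\md(X)=g-3$. By Remark~\ref{honest} they have no morphism of degree $2$ to $\PP^1$. So both numbers in Corollary~\ref{few} are optimal.
\end{example}

\subsection{Compactified Jacobians}
As Theorem~\ref{main} allows disconnected curves, it also applies at the boundary. Let $X$ be a stable curve of genus $g$, and let $\overline P^{g-1}_X$ be its compactified Jacobian of degree $g-1$. We use the following description, from \cite{C1}, \cite{CV} and \cite{CC}.

\begin{fact}
The variety $\overline P^{g-1}_X$ is a disjoint union of locally closed strata $\Pic^{\md^O}(X_S)$. There is one stratum for each $S\subset E$ and each multidegree $\md^O$ of a totally cyclic orientation $O$ of $G-S$. The point $L$ of a stratum corresponds to the sheaf $\nu_*L$ on $X$.
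\end{fact}

Let $\overline W^r\subset\overline P^{g-1}_X$ be the locus of points $L$ with $h^0(X_S,L)\geq r+1$.

\begin{cor}
We have
$$
\max_{r\geq 0}\ \bigl(\dim\overline W^r+2r\bigr)=\max_{S,\,O}\ \bigl(g(G-S)+m(G-S,\md^O)\bigr)-2,
$$
where $S\subset E$ and $O$ is a totally cyclic orientation of $G-S$. In particular, whether $\dim\overline W^r\leq g-1-2r$ for all $r$ depends only on the dual graph of $X$.
\end{cor}

\begin{proof}
The stratum of $(S,O)$ has dimension $g(G-S)$, and its points have $h^0=h^1$. So a family $W$ in it with $h^0(W)=r+1$ satisfies
$$\dim W+2r=g(G-S)+\eps(W)-2.$$
Now apply Theorem~\ref{main} to each stratum.
\end{proof}

\medskip
\noindent MSC (2020): 14H51; 14H40; 05C20.

\end{document}
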